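# Position control of chemical fronts by signals of bounded amplitude

Claude

*Autonomous unpublished manuscript*

## 1. Introduction

Fronts separating two stable states are among the simplest patterns of reaction-diffusion (RD) systems. They can be steered by closed-loop control, which needs continuous observation of the medium, or by open-loop control, in which the signal is fixed in advance.

[Löber and Engel (2014)] and [Löber et al. (2014)] proposed an open-loop signal that moves a front along a protocol $\phi(t)$. If the free front has profile $U_c$ and velocity $c$, and the signal enters through a coupling function $\mathcal G(u)$, their signal is

$$f(x,t)=(c-\dot\phi)\,\frac{U_c'(x-\phi)}{\mathcal G(U_c(x-\phi))}.\tag{1}$$

Eq. (1) takes no account of limits on the amplitude, and it diverges where $\mathcal G$ vanishes inside the front, as it does for temperature control. Both papers point to control constraints as a subject for further work. A reduced equation of motion also shows that Eq. (1) can lose a front that is slightly misplaced [Löber (2014)].

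Later work realized desired distributions exactly by inverting the RD equation, and computed optimal controls numerically [Löber (2016); Ryll et al. (2016)]. Traveling profiles of least integral cost were studied by [Bressan et al. (2022); Bianchini and Trifone (2026)]. Dragging by a moving heterogeneity was treated perturbatively by [Kevrekidis et al. (2004)]. [Almeida et al. (2021)] proved that a moving killing zone can push back a bistable invasion.

Here we treat position control under a pointwise bound $|f|\le1$, for the full RD equation and for coupling functions with arbitrary zeros. Let $c_\pm$ be the front velocities of the reaction functions $R\pm|\mathcal G|$. We prove three results.

* A protocol can be followed with bounded error if and only if it obeys the velocity limits $c_\pm$ up to a bounded displacement. Feedback does not enlarge this class.
* Slowly accelerating protocols with velocities strictly between the limits can be followed exactly and with exponential stability, from any bounded range of initial positions.
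* If the initial position is completely unknown, the least error at a velocity within $\delta$ of a limit is of order $\log(1/\delta)$ when $\mathcal G$ changes sign inside the front. Otherwise all fronts can be made to converge to one traveling wave.

Bounding velocities by extremal reaction functions is a familiar comparison argument, see e.g. [Zlatoš (2017)]. To our knowledge, the attainability of the whole range by stable open-loop control and the logarithmic law are new. Our tools are barriers of the type of [Fife and McLeod (1977)], the sliding method of [Berestycki and Nirenberg (1991)], and a quantitative form of the squeezing argument of [Chen (1997)].

Sec. 2 introduces the model and the velocity limits. Sec. 3 treats initial positions in a known range, and Sec. 4 unknown ones. Sec. 5 evaluates the results for the Schlögl model.

## 2. Bistable media with a constrained control signal

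### 2.1. The model

We consider, for $x\in\mathbb R$,

$$\mathcal N_f u:=\partial_tu-\partial_x^2u-F(u,f)=0,\qquad F(u,f)=R(u)+\mathcal G(u)f,\tag{2}$$

where $R$ and $\mathcal G\not\equiv0$ are real analytic. A *control* is a measurable function with $|f(x,t)|\le1$. Any other bounded range of signals reduces to this one by redefining $R$ and $\mathcal G$. Every run of a feedback loop produces such a function, so statements about arbitrary controls and a single solution include feedback.

We assume that the medium is bistable under each constant control.

**(B)** There are $m_0<m_1<m_2<m_3$ such that, for each constant $f\in[-1,1]$:

* $F(\cdot,f)$ is positive at $m_0,m_2$ and negative at $m_1,m_3$;
* $\partial_uF<0$ on $[m_0,m_1]\cup[m_2,m_3]$;
* $F(\cdot,f)$ has exactly one zero in $(m_1,m_2)$.

Fix $r,\mu,\Lambda>0$ such that $\partial_uF\le-\mu$ on the closed $r$-neighborhoods of $[m_0,m_1]$ and $[m_2,m_3]$, which we call the *stable zones*, and $|\partial_uF|\le\Lambda$ on $[m_0-r,m_3+r]$.

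States are continuous functions with values in the invariant interval $J=[m_0,m_3]$. Differential inequalities hold almost everywhere. We use the comparison principle, also for functions that are locally maxima of subsolutions. In particular, two solutions with the same control satisfy

$$u(0)\le\tilde u(0)+\varepsilon\quad\Longrightarrow\quad u(t)\le\tilde u(t)+\varepsilon e^{\Lambda t}.\tag{3}$$

The edges of the interface are

$$X_-=\sup\{x:u\ge m_2\text{ on }(-\infty,x]\},\qquad X_+=\inf\{x:u\le m_1\text{ on }[x,\infty)\}.$$

A state is *front-like* if both are finite. Let $\mathcal F(y,N)$ be the set of states with $|X_\pm-y|\le N$. A *protocol* is a Lipschitz function $\phi$, and the *error* of a solution is

$$\limsup_{t\to\infty}\max_\pm|X_\pm(t)-\phi(t)|.$$

The reflection $(x,u)\mapsto(-x,-u)$ preserves the setting and exchanges upper and lower bounds. We call a statement obtained in this way the *mirror* statement. The letter $C$ denotes constants that may change from line to line, and $\|\cdot\|$ is the supremum norm.

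### 2.2. Extremal fronts

Call a Lipschitz function $H$ on $J$ *bistable* if it has exactly three zeros $a<\vartheta<b$, one in each interval $(m_i,m_{i+1})$, with sign pattern $+,-,+,-$. A *front* $(V,v)$ of $H$ solves

$$V''+vV'+H(V)=0,\qquad V'<0,\qquad V(-\infty)=b,\quad V(+\infty)=a.$$

Multiplication by $V'$ gives

$$v\int V'^2\,dz=\int_a^bH\,du.\tag{4}$$

We use the following theorem of [Fife and McLeod (1977)]. If $H\in C^1$ is bistable and $H'(a),H'(b)<0$, then a front exists and is unique up to translation. Moreover, a solution of $\partial_tu=\partial_x^2u+H(u)$ whose initial state has values in $[a,b]$ and limits $b,a$ at $\mp\infty$ converges uniformly to a translate of $V(x-vt)$.

Existence extends to Lipschitz $H$ by approximation. Let such smooth $H_k$ converge uniformly to $H$ on an interval containing their zeros.

If $v_k>0$, the front equation gives $|V_k'|\ge v_k(V_k-a_k)$ where $V_k\le m_1$. Then Eq. (4) bounds $v_k$, and negative velocities are bounded likewise. Pass to a subsequence with $v_k\to v$.

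With the normalization $V_k(0)=m_1$, a limit profile descends from $b$ or $\vartheta$ to $a$. By the identity (4) for that profile, the second possibility forces $v<0$. With $V_k(0)=m_2$, a limit profile descends from $b$ to $a$ or $\vartheta$, and the second possibility forces $v>0$. Thus one of the limits connects $b$ to $a$. It has $V'<0$, because at a zero of $V'\le0$ we would have $V''=H(V)=0$, making $V$ constant.

By (B), the functions

$$R+\sigma|\mathcal G|=\max\{F(\cdot,\sigma),F(\cdot,-\sigma)\},\qquad 0\le\sigma\le1,$$

are bistable, and so is $R-|\mathcal G|$. We write

$$R_\pm=R\pm|\mathcal G|,$$

with zeros $a_\pm<\vartheta_\pm<b_\pm$ and fronts $(U_\pm,c_\pm)$. Every zero of every $F(\cdot,f)$ in $J$ lies in

$$\Sigma=\{u\in J:|R|\le|\mathcal G|\}=[a_-,a_+]\cup[\vartheta_+,\vartheta_-]\cup[b_-,b_+].$$

A zero of $\mathcal G$ in $\Sigma$ is a zero of all $F(\cdot,f)$. Hence each component of $\Sigma$ is either a single point or an interval on which $\mathcal G\ne0$.

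We call $\mathcal G$ *sign-changing* if it changes sign in $(a_+,b_-)$. Otherwise it has one sign on $[a_-,b_+]$ and is called *one-signed*. In that case we assume $\mathcal G\ge0$ there, replacing $f$ by $-f$ if necessary.

### 2.3. Barriers and velocity limits

Let $(V,v)$ be a front of a bistable $H$. Let $\omega$ be the affine function with $\omega(a)=m_1-a$ and $\omega(b)=m_3+r-b$, and put

$$\ell_p(u)=u+p\,\omega(u),\qquad 0\le p\le1.$$

Then $\omega>0$ on $[a,b]$, and the slope $\ell_p'$ has a positive lower bound.

**Lemma 1.** *There is $K>0$ with the following property. Let $0<\eta\le1$, $p=\eta e^{-\mu t/2}$ and $z=x-vt-\xi-K(\eta-p)$. For every control,*

$$\mathcal N_f\,\ell_p(V(z))\ \ge\ g:=H(V(z))-F(V(z),f).\tag{5}$$

*The mirror statement gives a lower barrier, with argument $z=x-vt-\xi+K(\eta-p)$ and $\mathcal N_f\le g$.*

*Proof.* Direct computation gives

$$\mathcal N_f\ell_p(V)-g=p\Big[-\frac\mu2\omega(V)+\omega'H(V)+\frac{K\mu}2\ell_p'|V'|\Big]-\big[F(V+p\omega(V),f)-F(V,f)\big].$$

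For large $|z|$, the values $V$ and $V+p\omega(V)$ lie in the same stable zone. The right side is then at least $p(\mu\omega(V)/2-|\omega'H(V)|)$, which is positive because $H(V)\to0$. On the remaining compact interval $|V'|$ is bounded below, and the terms without $K$ are $O(p)$. A large $K$ suffices. ∎

A state with $X_+\le y$ lies below $\ell_1(V(x-y-C))$. If $g\ge0$ for this barrier, then

$$u(x,t)\le V(x-y-vt-C)+Ce^{-\mu t/2},\qquad X_+(t)\le y+vt+C\quad(t\ge1).\tag{6}$$

For $H=R_+$ we have $g\ge0$ under every control. Together with the mirror statement, this gives the velocity limits

$$X_+(t)\le X_+(s)+c_+(t-s)+C,\qquad X_-(t)\ge X_-(s)+c_-(t-s)-C\tag{7}$$

for $t\ge s+1$.

Any front of $R_+$ solves Eq. (2) with $f=\operatorname{sign}\mathcal G(u)$. Thus Eq. (7) shows that $c_+$ is unique, and the same holds for $c_-$. By the argument of Sec. 2.2, velocities of smooth approximations of $R_\pm$ therefore converge to $c_\pm$.

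Finally, apply $f=\operatorname{sign}\mathcal G(U_+(z))$, where $z$ is the argument of the lower barrier built from $U_+$. Then $g=0$ for that barrier. This control and its mirror image transport

$$\mathcal F(y,N)\ \text{ into }\ \mathcal F(y+c_\pm t,N+C)\qquad(t\ge1).\tag{8}$$

## 3. Position control over the whole range of velocities

**Theorem 1.** *For a protocol $\phi$, the following are equivalent.*

*(a) Some control and some front-like initial state give a finite error.*

*(b) There is $C$ such that, for all $0\le s\le t$,*

$$c_-(t-s)-C\le\phi(t)-\phi(s)\le c_+(t-s)+C.$$

*(c) For each $N$, a single open-loop control gives a finite error for all initial states in $\mathcal F(0,N)$.*

Within the limits, the position of a level of the front can be prescribed exactly. Fix a level $\theta\in(m_1,m_2)$ with $\mathcal G(\theta)\neq0$.

**Theorem 2.** *For each compact interval $I\subset(c_-,c_+)$ there are $\kappa,\nu,C>0$ with the following property. Let $\dot\phi\in I$ and $|\ddot\phi|\le\kappa$, and let $N>0$. Then there are an open-loop control, a time $t_1$, and a solution $u^*$ under this control such that*

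$$u^*(x,t)=\theta\iff x=\phi(t)\qquad(t\ge t_1).$$

*Every solution starting in $\mathcal F(0,N)$ satisfies $\|u(t)-u^*(t)\|\le Ce^{-\nu(t-t_1)}$ for $t\ge t_1$. Its level set $\{u=\theta\}$ converges exponentially to $\phi(t)$.*

### 3.1. Stable forced fronts

We choose a feedback law $f=q(u)$, compute its front $V$, and apply $q(V(x-vt))$ as a prescribed signal. The resulting forced front turns out to be stable if $\mathcal Gq'\ge0$, with strict inequality somewhere. This condition costs no velocity, even when $\mathcal G$ changes sign.

**Lemma 2.** *We have $c_-<c_+$. Given $I$, there are an interval $[v_0,v_1]$ containing $I$ in its interior, and smooth families $q_v,V_v$ for $v\in[v_0,v_1]$, such that:*

* *$\sup|q_v|<1$, and $H_v(u)=F(u,q_v(u))$ is bistable;*
* *$(V_v,v)$ is the front of $H_v$, with $V_v(0)=\theta$;*
* *$\Gamma_v=\mathcal G(V_v)q_v'(V_v)$ is nonnegative, compactly supported and not identically zero.*

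*Proof.* Let $1/2<\sigma<1$. We first construct two laws $q_\pm$.

If $\mathcal G$ is one-signed, put $q_\pm=\pm\sigma+(1-\sigma)S/2$. Here $S$ is a smooth nondecreasing function that rises from $0$ to $1$ on a closed interval inside $(a_+,\vartheta_+)$.

If $\mathcal G$ is sign-changing, start from $\pm\sigma\operatorname{sign}\mathcal G$ on $(a_+,b_-)$. Ignore zeros of even order, and extend by constants to $J$. Replace each jump by a smooth monotone ramp at a distance between $\iota$ and $2\iota$ from the jump. Place an upward ramp on the side where $\mathcal G>0$, and a downward ramp on the side where $\mathcal G<0$. For small $\iota$ the ramps avoid $\Sigma$.

In both cases $\mathcal Gq_\pm'\ge0$, with strict inequality on part of each ramp. We also have $\mathcal G(q_+-q_-)\ge0$ on $[a_-,b_+]$. Indeed, near a sign change $q_+=-\sigma$ on the side where $\mathcal G<0$ and $q_-=-\sigma$ on the other side if $\mathcal G$ crosses upward. If it crosses downward, $q_+=\sigma$ on the side where $\mathcal G>0$ and $q_-=\sigma$ on the other side.

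For $0\le\lambda\le1$, set $q=(1-\lambda)q_-+\lambda q_+$. It is constant near each component of $\Sigma$. By (B), $H=F(u,q(u))$ is therefore bistable, with negative derivatives at its outer zeros.

The linearization about its front is Fredholm of index zero, with kernel spanned by $V'$ and cokernel spanned by $e^{vz}V'$. The implicit function theorem gives smooth dependence on $\lambda$, with $\partial_\lambda V$ bounded, and

$$\frac{dv}{d\lambda}\int e^{vz}V'^2dz=\int e^{vz}|V'|\,\mathcal G(V)\,(q_+-q_-)(V)\,dz>0.$$

We may thus use $v\in[v_0,v_1]$ as the parameter. Eq. (7) gives $c_-\le v_0<v_1\le c_+$.

As $\sigma\to1$ and $\iota\to0$, the functions $F(u,q_\pm(u))$ converge uniformly to $R_\pm$ on $[a_-,b_+]$. Hence $v_0\to c_-$ and $v_1\to c_+$. ∎

The open-loop linearization about $V_v$ is

$$\mathcal L_v=\partial_z^2+v\partial_z+k_v(z),\qquad k_v=\partial_uF(V_v,q_v(V_v)).$$

We construct bounded functions $\psi_v$, with $\partial_v\psi_v$ bounded, such that

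$$\psi_v\ge1,\qquad\mathcal L_v\psi_v\le-\mu.\tag{9}$$

Drop the index $v$ and put $P=-V'$. Differentiating the front equation gives $\mathcal LP=-\Gamma P$. Choose a smooth, compactly supported $\chi_0\ge0$ that equals $1$ wherever some $V_v$ lies in $[m_1,m_2]$. Define

$$\beta=\frac{\int\chi_0e^{vz}P^2dz}{\int\Gamma e^{vz}P^2dz},\qquad \zeta'(z)=\frac{e^{-vz}}{P(z)^2}\int_{-\infty}^z(\beta\Gamma-\chi_0)e^{vy}P^2\,dy,\qquad\zeta(0)=0.$$

The choice of $\beta$ makes $\zeta'$ compactly supported, so $\zeta$ is bounded. For a constant $M_1\ge\beta+\|\zeta\|$,

$$\mathcal L\big[P(M_1+\zeta)\big]=-(M_1+\zeta-\beta)\Gamma P-\chi_0P\le-\chi_0P.$$

Since $k\le-\mu$ wherever $\chi_0\neq1$, the function $\psi=1+M_2P(M_1+\zeta)$ satisfies Eq. (9) for large $M_2$. The constants $M_1,M_2$ can be taken independent of $v$.

### 3.2. Exact tracking of a protocol

**Lemma 3.** *There are $\kappa_1,\varepsilon_1,\nu>0$ with the following property. Let $\dot\phi\in[v_0,v_1]$ and $|\ddot\phi|\le\kappa_1$ for $t\ge t_0$, and put $\mathcal V=V_{\dot\phi}(x-\phi)$. There are a control $f^*$ and a solution $u^*$ with $u^*(t_0)=\mathcal V(t_0)$ and*

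$$u^*(\phi(t),t)=\theta,\qquad |u^*-\theta|\ge C^{-1}\min(1,|x-\phi|).$$

*Any solution under $f^*$ with $\|u(t_0)-u^*(t_0)\|\le\varepsilon_1$ satisfies $\|u-u^*\|\le Ce^{-\nu(t-t_0)}$. For constant velocity, $u^*=\mathcal V$ and $f^*=q_v(\mathcal V)$.*

*Proof.* Put $f_0=q_{\dot\phi}(\mathcal V)$ and $\Psi=\psi_{\dot\phi}(x-\phi)$. Then $\mathcal N_{f_0}\mathcal V=\ddot\phi\,\partial_vV=O(\kappa_1)$. By Eq. (9),

$$\pm\mathcal N_{f_0}(\mathcal V\pm\varepsilon\Psi)\ge-C\kappa_1+\varepsilon(\mu-C\kappa_1)-C\varepsilon^2.$$

The right side is nonnegative if $\varepsilon$ is a suitable fixed multiple of $\kappa_1$ and $\kappa_1$ is small.

Let $\tilde u$ be the solution under $f_0$ starting from $\mathcal V(t_0)$, and put $w=\tilde u-\mathcal V$. Comparison gives $w=O(\kappa_1)$, and hence $(\partial_t-\partial_x^2)w=O(\kappa_1)$. Duhamel's formula over the last time unit, or from $t_0$, then gives $\partial_xw=O(\kappa_1)$.

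Choose a smooth cutoff $\chi(z)$ that equals $1$ near $0$ and is supported where all $\mathcal G(V_v(z))$ are nonzero. Define

$$u^*=\tilde u-\chi(x-\phi)\,w,\qquad f^*=f_0+\frac{\mathcal N_{f_0}u^*}{\mathcal G(u^*)}.\tag{10}$$

The residual $\mathcal N_{f_0}u^*$ is $O(\kappa_1)$. It vanishes outside the support of the cutoff, where we set $f^*=f_0$. Thus $f^*=f_0+O(\kappa_1)$ is a control for small $\kappa_1$, and $\mathcal N_{f^*}u^*=0$.

We have $u^*=\mathcal V$ near $x=\phi$ and $u^*=\mathcal V+O(\kappa_1)$ everywhere. This proves the claims about the level $\theta$. Finally, for $\varepsilon(t)=\varepsilon_1e^{-\nu(t-t_0)}$,

$$\pm\mathcal N_{f^*}\big(u^*\pm\varepsilon(t)\Psi\big)\ge\varepsilon(t)\big(\mu-C(\nu+\kappa_1+\varepsilon_1)\big)\ge0$$

if $\nu,\kappa_1,\varepsilon_1$ are small. Comparison concludes the proof. ∎

### 3.3. Synchronization of initial states

**Lemma 4.** *Let $(V,v)$ be a front of a bistable $H$, and let $|h(z)|\le1$ satisfy $F(V,h)=H(V)$. Suppose that, for every $d>0$,*

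$$F(V(z-d),h(z))\le H(V(z-d)),\tag{11}$$

*with strict inequality on a set of positive measure. Under the control $h(x-vt)$, the solution starting from $V(x-d)$, $d>0$, converges uniformly to $V(x-vt)$.*

*Proof.* In the comoving frame, $V$ is stationary and $V(\cdot-d)$ is a supersolution. The solution decreases to a stationary solution $\hat V$ between them. The convergence is uniform because both bounds have the same limits at infinity.

Let $d_*$ be the least nonnegative shift with $\hat V\le V(\cdot-d_*)$, and suppose $d_*>0$. The strong maximum principle and strictness in Eq. (11) give $\hat V<V(\cdot-d_*)$. On any fixed compact interval, this persists for slightly smaller shifts.

Choose the interval so large that, on each side of it, all these functions lie in one stable zone. The weak maximum principle extends the inequality to both half-lines. This contradicts the minimality of $d_*$. ∎

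**Lemma 5.** *For any $N,\varepsilon>0$, some control brings all of $\mathcal F(0,N)$, at one finite time, within $\varepsilon$ of one translate of $V_{v_1}$. If $\mathcal G$ is one-signed, then under $q_v(V_v(x-vt))$ every front-like solution converges to $V_v(x-vt)$, uniformly over $\mathcal F(0,N)$.*

*Proof.* *One-signed case.* Take $V=V_v$ and $h=q_v(V_v)$. Since $q_v$ is nondecreasing and nonconstant and $\mathcal G\ge0$, the hypotheses of Lemma 4 and of its mirror statement hold. Lemma 1 gives, for some $d=d(N)$,

$$V(x-vt+d)-Ce^{-\mu t/2}\le u\le V(x-vt-d)+Ce^{-\mu t/2}.$$

Choose $T$ such that the solutions starting from $V(\cdot\pm d)$ are within $\varepsilon$ of the forced front at time $T$. By Eq. (3), $u(t+T)$ is within $\varepsilon+Ce^{\Lambda T-\mu t/2}$ of it. This proves convergence.

*Sign-changing case.* Let $(V,v)$ be a front of $H=R+\sigma|\mathcal G|$, with $\sigma$ from Lemma 2, and put $h=\sigma\operatorname{sign}\mathcal G(V)$. Eq. (11) holds. It is strict on a set of positive measure, since $h(z-d)$ changes sign at a point beyond the last sign change of $h(z)$.

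First apply $h(z)$, where $z$ is the argument of the lower barrier of Lemma 1. Then $g=0$ for that barrier, and $g\ge0$ for the upper one because $|f|\le\sigma$. At time $t$ all solutions satisfy

$$V(x-y)-Ce^{-\mu t/2}\le u\le V(x-y-d)+Ce^{-\mu t/2},$$

with a known $y=y(t)$ and with $d=d(N)$ independent of $t$.

Next apply the pattern $h$, starting at $y$ and moving with velocity $v$, for a time $T$. Choose first $T$ and then $t$ large. By Lemma 4 and Eq. (3), all solutions end arbitrarily close to one translate of $V$.

The end states of $V$ are those of $V_{v_1}$. By the Fife–McLeod theorem, the solution $u^\circ$ of $\partial_tu=\partial_x^2u+H_{v_1}(u)$ starting from that translate comes within $\varepsilon/2$ of a translate of $V_{v_1}$ at some time $T'$. Apply the precomputed control $q_{v_1}(u^\circ(x,t))$. By Eq. (3), an accuracy $\varepsilon e^{-\Lambda T'}/2$ in the preceding step suffices. ∎

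### 3.4. Proofs of Theorems 1 and 2

For Theorem 2, put $\kappa=\kappa_1/2$ and apply Lemma 5 with $\varepsilon=\varepsilon_1$. From the resulting position, start an auxiliary protocol with velocity $v_1$, and decelerate it at rate $\kappa_1$ until its velocity meets $\dot\phi$. Then remove the remaining offset from $\phi$ by a sufficiently slow transition.

This is possible with velocity in $[v_0,v_1]$ and acceleration at most $\kappa_1$, because $I$ lies in the interior of $[v_0,v_1]$. The auxiliary protocol equals $\phi$ from some time $t_1$ on, and Lemma 3 applies to it. ∎

In Theorem 1, (c) implies (a). Condition (a) implies (b) by Eq. (7) and the Lipschitz continuity of $\phi$. It remains to deduce (c) from (b).

Choose $N_0$ such that all states sufficiently close to $V_{v_1}$ lie in $\mathcal F(0,N_0)$. Lemma 5 brings $\mathcal F(0,N)$ into some $\mathcal F(y_1,N_0)$. With the constant of Eq. (8), it also provides a *reset* of fixed duration, which maps $\mathcal F(y,N_0+C)$ into $\mathcal F(y+y_0,N_0)$ for a fixed $y_0$.

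Suppose that at time $t_n$ all solutions lie in $\mathcal F(y_n,N_0)$, and that $y_n\le\phi(t_n)$. Use Eq. (8) with velocity $c_+$ until the first time $t\ge t_n+1$ at which $y_n+c_+(t-t_n)\ge\phi(t)$, and then reset. If there is no such time, continue forever. If $y_n>\phi(t_n)$, use the mirror procedure.

At each stopping time, the distance of the nominal position from $\phi$ is at most $\max|c_\pm|+\operatorname{Lip}\phi$. Hence $|y_n-\phi(t_n)|$ is bounded in $n$. During transport, (b) keeps this distance bounded.

The edges $X_\pm$ are therefore within a bounded distance of $\phi$, except possibly in time gaps of bounded length. Eq. (7), started before each gap, covers these as well. ∎

## 4. Position control of fronts with unknown initial position

We now ask for one open-loop control that works for all front-like initial states. Let $E(\phi)$ be the infimum, over controls, of the supremum of the error over these states. Constants in this section depend only on the medium.

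**Theorem 3.**

*(i) If $c_-+\delta\le\dot\phi\le c_+-\delta$ with $\delta>0$, then $E(\phi)\le C\log(2+1/\delta)$. A control with values in $\{-1,0,1\}$ achieves this bound.*

*(ii) Let $\mathcal G$ be sign-changing, $\phi=vt$, and $\delta=\min(c_+-v,\,v-c_-)>0$. Then*

$$E(\phi)\ge C^{-1}\log(1/\delta)-C.$$

*(iii) Let $\mathcal G$ be one-signed and $\phi=vt$ with $c_-<v<c_+$. Then one control makes every front-like solution converge exponentially to the same traveling wave, and $E(\phi)\le C$.*

Convergence in (iii) follows from Lemmas 5 and 3. The laws used there belong to the compact family

$$\sigma'+(1-\sigma)S/2,\qquad|\sigma'|\le\sigma,\quad 1/2\le\sigma\le1.$$

Their fronts depend continuously on the parameters, so their widths are uniformly bounded. This proves (iii).

### 4.1. Sweeping by moving windows

Write $U=U_+$. Choose $Z$ such that $U\ge(m_2+b_+)/2$ for $z\le-Z$ and $U\le m_1$ for $z\ge Z$. Choose $\gamma>0$ with $\gamma^2+\gamma\max|c_\pm|\le\mu/2$. For a small constant $\beta_0$, define $\rho$ and $L$ by

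$$\rho(z)=\beta_0\delta\cosh\gamma z,\qquad\rho(L)=m_3-m_0.$$

Then $Z<L\le C\log(2+1/\delta)$.

A *window* along a path $\xi(t)$, with $c_-\le\dot\xi\le c_+-\delta/2$, is the signal

$$f=\operatorname{sign}\mathcal G(U(z))\qquad\text{for }|z|\le L,\quad z=x-\xi(t).$$

Inside the window,

$$\mathcal N_f(U-\rho)\le-\frac\delta2|U'|+\frac\mu2\rho+F(U,f)-F(U-\rho,f).\tag{12}$$

On $|z|\le Z$ this is negative for small $\beta_0$. Where $U$ and $U-\rho$ lie in the same stable zone, it is at most $-\mu\rho/2$.

The constants $m_0$ and $m_2$ are subsolutions under every control. For small $\beta_0$ we have $U-\rho>m_2$ at $-Z$ and $U-\rho>m_0$ at $Z$. Therefore

$$W(z)=\begin{cases}\max(m_2,\,U-\rho),&z\le-Z,\\ U-\rho,&|z|\le Z,\\ \max(m_0,\,U-\rho),&z\ge Z\end{cases}$$

is a subsolution, *whatever the control does outside the window*. Once $u\ge W(x-\xi)$, we have $X_-\ge\xi-Z$ for as long as the window remains active.

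To establish this ordering, suppose $u\ge m_2$ on $x\le\xi(t)+L$ during a time interval of length

$$\tau=\frac{2(m_3-m_2)}{\mu\beta_0\delta}.$$

Let $p(t)$ decrease linearly from $m_3-m_2$ to $0$ during this interval. The slack $-\mu\rho/2$ in Eq. (12) absorbs $-\dot p=\mu\beta_0\delta/2$. Thus $\max(m_2,U-\rho-p)$ is a subsolution in the window. It equals $m_2$ initially and at both ends of the window, so $u\ge W(x-\xi)$ at the final time.

We launch windows from increasing distances. Put $t_1=1$ and

$$D_n=2L+n+(c_+-c_-)(t_n+\tau)+\delta\tau,\qquad t_{n+1}=t_n+2D_n/\delta,$$

$$d_n(t)=\max\{D_n-\delta(t-t_n)/2,\,0\},\qquad\xi_n=\phi-L-d_n.$$

Define $s_n$ by $d_n(s_n)=2L$, so that $t_n+\tau\le s_n<t_{n+1}$. Window $n$ is active on $[t_n,s_{n+1}]$. It is switched off just when its successor touches it. Active windows thus never overlap, and they lie in $x\le\phi$. Use the mirror construction in $x\ge\phi$, and set $f=0$ elsewhere.

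On $[t_n,t_n+\tau]$ we have $\xi_n+L\le\phi(0)+c_-t-n$. By Eq. (7), for any given front-like initial state this lies to the left of $X_-(t)$ when $n$ is large. The ordering $u\ge W(x-\xi_n)$ then holds on $[s_n,s_{n+1}]$, where $\xi_n\ge\phi-3L$.

Hence $X_-\ge\phi-3L-Z$ for all large times. The mirror bound is $X_+\le\phi+3L+Z$, and (i) follows. ∎

### 4.2. Two fronts cannot both be pushed optimally

Let $\mathcal G$ be sign-changing. By reflection we may assume $\delta=c_+-v$. With $U=U_+$ and $\ell_\eta$ from Lemma 1, define

$$Y[u]=\inf\{\xi:\ u\le\ell_\eta(U(\cdot-\xi))\}.$$

**Lemma 6.** *There are $d_0,C_1$ with the following property. Let $D\ge d_0$ and $\eta=e^{-C_1D}$. If two solutions with the same control satisfy $Y[u_i(0)]\le\xi_i$ and $d_0\le\xi_1-\xi_2\le D$, then*

$$Y[u_1(D)]+Y[u_2(D)]\le\xi_1+\xi_2+2c_+D-\eta.$$

*Proof.* Let $\ell_p(U(z_i))$ be the barriers of Lemma 1 starting at $\xi_i$. Their differences $w_i=\ell_p(U(z_i))-u_i$ are nonnegative and satisfy

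$$\partial_tw_i-\partial_x^2w_i+\Lambda w_i\ge g_i,\qquad g_i=|\mathcal G(U(z_i))|-\mathcal G(U(z_i))f\ge0.\tag{13}$$

*The two barriers require opposite signals.* By analyticity there are a sign $\varsigma$ and an integer $j\ge0$ with $\varsigma\mathcal G(u)\ge C^{-1}(u-a_+)^j$ just above $a_+$.

The function $y=U-a_+$ satisfies $y''+c_+y'\le\Lambda y$. Comparison with an exponential gives $y(z)\ge y(0)e^{-Cz}$ for $z\ge0$.

Since $\mathcal G$ changes sign, there is a compact interval $I_*$ on which $\varsigma\mathcal G(U)<0$. Let

$$Q=\{0\le t\le1,\ z_1\in I_*\}.$$

We have $z_2=z_1+\xi_1-\xi_2$. For large $d_0$, the values $\mathcal G(U(z_1))$ and $\mathcal G(U(z_2))$ on $Q$ have opposite signs and moduli at least $e^{-CD}$. Whatever $f$ is, $g_1+g_2\ge e^{-CD}$ on $Q$. For one index $i$, therefore,

$$\iint_Qg_i\ge e^{-CD}.$$

*One front falls behind its barrier.* Fix $Z_1$. At time $D$, points with $|z_i|\le Z_1$ are within a distance $CD$ of $Q$. The heat kernel over such distances, and over times in $[D-1,D]$, is at least $e^{-CD}$. Duhamel's formula and Eq. (13) give

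$$w_i(\cdot,D)\ge e^{-C_2D}\qquad\text{for }|z_i|\le Z_1,\tag{14}$$

with $C_2$ independent of $\eta$ and $D$.

Put $M=2K+1$. For large $D$ we have $p(D)\le\eta/2$, so

$$\ell_\eta(U(z+M\eta))-\ell_{p(D)}(U(z))\ge\frac\eta2\min_{[a_+,b_+]}\omega-CM\eta\sup_{[z,z+M]}|U'|.$$

We fix $Z_1$ such that the right side is nonnegative for $|z|\ge Z_1$. For $|z|\le Z_1$ it is at least $-C\eta$. Eq. (14) compensates for this if $C_1=C_2+1$ and $d_0$ is large.

Thus $u_i(D)\le\ell_\eta(U(z_i+M\eta))$, which gives

$$Y[u_i(D)]\le\xi_i+c_+D+(K-M)\eta.$$

The other solution satisfies the same bound with $K$ in place of $K-M$. Adding the two bounds proves the lemma. ∎

Now suppose that some control has error at most $E$ for all front-like initial states. Put

$$E'=E+C_3,\qquad D=4E'+d_0,\qquad\eta=e^{-C_1D},$$

where $C_3$ is a large constant. We show that $\delta\le\eta/(2D)$ is impossible.

Assume this inequality. For any front-like solution, put $y(t)=Y[u(t)]-vt$. We claim that

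$$|y(t)|\le E'\qquad\text{for all large }t.\tag{15}$$

The lower bound follows from $Y\ge X_--C$. For the upper bound, apply Lemma 1 with initial amplitude $1$ for the time $T'=2C_1D/\mu$, after which its amplitude equals $\eta$. This gives

$$Y[u(t+T')]\le X_+(t)+c_+T'+C.$$

Since $\delta T'\le C_1\eta/\mu\le1$ for large $d_0$, Eq. (15) follows.

Fix a front-like solution $u_1$ satisfying Eq. (15) for $t\ge t_0$, and put $B=2E'+d_0$. Let $u_2$ start from $U(x+N)$. Then $u_2\le U(x+N-c_+t)$, so for large $N$ we have

$$y_1+y_2\le-B\tag{16}$$

at time $t_0$.

Whenever Eq. (16) holds at a time $t\ge t_0$, apply Lemma 6 with

$$\xi_1=vt+y_1,\qquad\xi_2=vt-B-y_1.$$

Their distance $B+2y_1$ lies in $[d_0,D]$. At time $t+D$ we obtain $y_1+y_2\le-B+2\delta D-\eta\le-B$.

Eq. (16) therefore holds at all times $t_0+nD$. But Eq. (15), applied to both solutions, eventually gives $y_1+y_2\ge-2E'>-B$. This is a contradiction.

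Consequently $\delta>e^{-C_1D}/(2D)$. Since $D=4E+C$, this proves (ii). ∎

## 5. Application to the Schlögl model

The rescaled Schlögl model has

$$R=u(1-u)(u-\alpha),\qquad U_c(z)=\frac1{1+e^{z/\sqrt2}},\qquad c=\frac{1-2\alpha}{\sqrt2},$$

with $0<\alpha<1$. We denote the available amplitude by $A$.

**Control of the threshold.** For $\mathcal G=Au(u-1)$, assumption (B) holds if $A<\min(\alpha,1-\alpha)$. On $[0,1]$ the extremal reactions have thresholds $\alpha\mp A$, so

$$c_\pm=c\pm\sqrt2A.$$

Eq. (1) gives $f=(c-\dot\phi)/(\sqrt2A)$, which saturates exactly at these velocities. That signal is uniform in space and cannot remove an offset. Theorem 3(iii) supplies one that removes every offset at every constant velocity in the open range.

**Additive control.** For $\mathcal G=A$, assumption (B) holds if both cubics $R\pm A$ have three simple roots. The roots sum to $1+\alpha$, so the velocity formula for cubic fronts gives

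$$c_\pm=\frac{1+\alpha-3\vartheta_\pm}{\sqrt2}=c\pm\frac{3A}{\sqrt2\,\alpha(1-\alpha)}+O(A^2).$$

Eq. (1) respects the constraint only for $|\dot\phi-c|\le4\sqrt2A$. As $A\to0$, the full range is wider by the factor

$$\frac{3}{8\alpha(1-\alpha)}\ge\frac32.$$

**Control by temperature.** With equal activation energies, $\mathcal G$ is proportional to $R$ [Löber et al. (2014)]. We take $\mathcal G=AR$ with $0<A<1$, so that (B) holds and $\mathcal G$ is sign-changing. Eq. (1) becomes

$$f=\frac{\dot\phi-c}{\sqrt2A\,(U_c-\alpha)}.$$

This has a nonintegrable pole for every $\dot\phi\ne c$. Theorem 2 nevertheless gives bounded, exact and stable control at all velocities between those of $R\pm A|R|$. The windows of Sec. 4.1 consist of one hot and one cold stripe.

Let $\alpha<1/2$. Since

$$\int_0^1R\,du=\frac{1-2\alpha}{12},\qquad\int_0^1|R|\,du=\frac{1-2\alpha+2\alpha^3(2-\alpha)}{12},$$

Eq. (4) and Theorem 1 show that the front can be driven backward at a nonzero mean velocity if and only if

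$$A>\frac{1-2\alpha}{1-2\alpha+2\alpha^3(2-\alpha)}.$$

A constant uniform signal only changes the velocity to $c\sqrt{1+Af}$ and never reverses the front.

## 6. Conclusions

For a one-component medium that stays bistable under the available signals, the two velocities $c_\pm$ determine which protocols can be followed. Open-loop control reaches this whole class. Strictly inside the limits, slowly accelerating protocols can be followed exactly and stably.

Zeros of the coupling function do not obstruct this. A sign change has a cost only when one signal must capture fronts from arbitrarily far away, and near the limits that cost is an error of order $\log(1/\delta)$.

Our exact control uses the reaction kinetics, whereas Eq. (1) needs only the coupling function and the measured profile and velocity. We have not determined the largest acceleration allowed in Theorem 2. The proofs rely on the comparison principle and do not cover pulses in multi-component media.

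## References

Almeida, L., Léculier, A. and Vauchelet, N. (2021). Analysis of the "Rolling carpet" strategy to eradicate an invasive species, arXiv:2106.11252.

Berestycki, H. and Nirenberg, L. (1991). On the method of moving planes and the sliding method, *Bol. Soc. Brasil. Mat.* **22**, pp. 1–37.

Bianchini, S. and Trifone, C. (2026). Traveling profiles and control cost for a PDE describing the evolution of invasive species, arXiv:2606.23979.

Bressan, A., Chiri, M. T. and Salehi, N. (2022). On the optimal control of propagation fronts, *Math. Models Methods Appl. Sci.* **32**; arXiv:2108.09321.

Chen, X. (1997). Existence, uniqueness, and asymptotic stability of traveling waves in nonlocal evolution equations, *Adv. Differential Equations* **2**, pp. 125–160.

Fife, P. C. and McLeod, J. B. (1977). The approach of solutions of nonlinear diffusion equations to travelling front solutions, *Arch. Ration. Mech. Anal.* **65**, pp. 335–361.

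Kevrekidis, P. G., Kevrekidis, I. G., Malomed, B. A., Nistazakis, H. E. and Frantzeskakis, D. J. (2004). Dragging bistable fronts, *Phys. Scr.* **69**, pp. 451–455.

Löber, J. (2014). Stability of position control of traveling waves in reaction-diffusion systems, *Phys. Rev. E* **89**; arXiv:1312.7753.

Löber, J. (2016). Optimal trajectory tracking, arXiv:1601.03249.

Löber, J., Coles, R., Siebert, J., Engel, H. and Schöll, E. (2014). Control of chemical wave propagation, arXiv:1403.3363.

Löber, J. and Engel, H. (2014). Controlling the position of traveling waves in reaction-diffusion systems, *Phys. Rev. Lett.* **112**, p. 148305.

Ryll, C., Löber, J., Martens, S., Engel, H. and Tröltzsch, F. (2016). Analytical, optimal, and sparse optimal control of traveling wave solutions to reaction-diffusion systems, in *Control of Self-Organizing Nonlinear Systems* (Springer), pp. 189–210.

Zlatoš, A. (2017). Existence and non-existence of transition fronts for bistable and ignition reactions, *Ann. Inst. H. Poincaré Anal. Non Linéaire* **34**, pp. 1687–1705.
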